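# The exact order of the homogenization error for periodic Schrödinger-type systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every periodic elliptic system of the Birman–Suslina class we determine the optimal Sobolev exponent and the optimal growth in time in the operator error estimate for the Schrödinger group. Both are given by the order of contact between the lowest Bloch bands and the effective ones. No assumption on eigenvalue crossings is made. The sharp Sobolev exponents known before were 3 and 2. We show that the possible values are exactly the rational numbers in $[1,3]$. We also give a necessary and sufficient condition for the improved $H^2\to L_2$ estimate of Suslina and Dorodnyi.

## 1. Introduction

### 1.1. Setting

We use the class of operators of [D1]. Let $D=-i\nabla$, and let $b(D)=\sum b_lD_l$ have constant $m\times n$ coefficients, with $\operatorname{rank}b(k)=n$ for real $k\ne0$. Let $g$ (of size $m\times m$, Hermitian, positive) and $f$ (of size $n\times n$) be periodic with respect to a lattice, with $g^{\pm1},f^{\pm1}\in L_\infty$. Write $f^\varepsilon(x)=f(x/\varepsilon)$, and let a bar denote the mean over the cell $\Omega$. In $L_2(\mathbb R^d;\mathbb C^n)$ consider
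$$A_\varepsilon=(f^\varepsilon)^*b(D)^*g^\varepsilon b(D)f^\varepsilon .$$

Put $Q=(ff^*)^{-1}$ and $f_0=\overline Q^{-1/2}$. Let $\Lambda$ be the periodic solution of
$$b(D)^*g\,(b(D)\Lambda+I)=0,\qquad \overline{Q\Lambda}=0.$$
Put $\tilde g=g(b(D)\Lambda+I)$ and $g^0=\overline{\tilde g}$. The effective operator is $A^0=f_0b(D)^*g^0b(D)f_0$. We study
$$J_\varepsilon(\tau)=f^\varepsilon e^{-i\tau A_\varepsilon}(f^\varepsilon)^{-1}-f_0e^{-i\tau A^0}f_0^{-1},$$
and write $\|\cdot\|_s$ for the $H^s(\mathbb R^d)\to L_2(\mathbb R^d)$ norm.

Define the Hermitian matrix polynomials
$$S(k)=f_0b(k)^*g^0b(k)f_0,\qquad N(k)=f_0b(k)^*\,\overline{\big(\Lambda^*b(k)^*\tilde g+\tilde g^*b(k)\Lambda\big)}\,b(k)f_0 .$$
Let $\gamma_1(k)\le\dots\le\gamma_n(k)$ be the eigenvalues of $S(k)$. For $|\theta|=1$, let $N_0(\theta)$ be the block-diagonal part of $N(\theta)$ with respect to the eigenspaces of $S(\theta)$. It vanishes exactly when the operator $\widehat N_{0,Q}(\theta)$ of [D1] does.

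### 1.2. Previously known results

Birman and Suslina [BS2] proved that always
$$\|J_\varepsilon(\tau)\|_3\le C(1+|\tau|)\varepsilon. \tag{1}$$
If $N_0\not\equiv0$, this is sharp in the Sobolev exponent (Suslina [S1]) and in $\tau$ (Dorodnyi [D1, D2]).

The main theorem of [D1], which improves the time dependence in [S1], is
$$\|J_\varepsilon(\tau)\|_2\le C(1+|\tau|)^{1/2}\varepsilon . \tag{2}$$
It assumes $N_0\equiv0$ together with a non-crossing condition:

**(NC)** If $j\ne l$ and $\gamma_j(\theta_0)=\gamma_l(\theta_0)$ for some $\theta_0$, then the block of $N(\theta)$ between the eigenspaces of $\gamma_j(\theta)$ and $\gamma_l(\theta)$ vanishes for all $\theta$.

Both assumptions hold if $N\equiv0$. Estimate (2) is sharp if one of the lowest $n$ bands has a nonzero fourth-order coefficient along some ray [D1].

The difficulty caused by crossings is pointed out again in the introduction to [DS]. See [S2, CL] for later developments, including approximations with correctors. To my knowledge, (1) and (2) remain the best estimates for $J_\varepsilon$. They leave open the case where $N_0\equiv0$ but (NC) fails, and the case where all fourth-order coefficients vanish.

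### 1.3. New results

Let $E_1(k)\le E_2(k)\le\cdots$ be the eigenvalues of $A(k)=f^*b(D+k)^*g\,b(D+k)f$ with periodic boundary conditions. Set
$$\mathcal E(r)=\max_{|k|\le r}\ \max_{j\le n}|E_j(k)-\gamma_j(k)| .$$
Constants below may depend on the operator, and we do not track this dependence. They never depend on $\varepsilon$ or $\tau$.

**Theorem 1.** Either $\mathcal E(r)\asymp r^{p+2}$ as $r\to0$ for a rational number $p\ge1$, or $\mathcal E(r)=0$ for small $r$, in which case we put $p=\infty$. Let
$$\beta=1/p,\qquad s_*=1+2\beta .$$

(i) For all $\tau\in\mathbb R$ and $\varepsilon>0$,
$$\|J_\varepsilon(\tau)\|_{s_*}\le C(1+|\tau|)^{\beta}\varepsilon .$$

(ii) If $p<\infty$, there is $T_0$ such that for all $s\ge0$ and $|\tau|\ge T_0\varepsilon^2$,
$$\|J_\varepsilon(\tau)\|_s\ge c_s\min\{1,\varepsilon|\tau|^\beta\}^{s/s_*},\qquad c_s>0 .$$
Consequently, for $0\le s\le s_*$, $|\tau|\ge1$ and $\varepsilon\le T_0^{-1/2}$,
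$$\|J_\varepsilon(\tau)\|_s\asymp\min\{1,\varepsilon|\tau|^\beta\}^{s/s_*}. \tag{3}$$

(iii) If $p=\infty$ and $J$ is not identically zero, then $\sup_\tau\|J_\varepsilon(\tau)\|_s\asymp\varepsilon^s$ for $0\le s\le1$ and $\varepsilon\le1$.

Thus for finite $p$ the error at a fixed time $\tau\neq0$ is $O(\varepsilon)$ exactly when $s\ge s_*$. For every $s>0$, it tends to zero with $\varepsilon$ exactly when $\tau=o(\varepsilon^{-p})$.

The next theorem computes $\min(p,2)$ from $S$ and $N$ alone.

**Theorem 2.** For $0<\alpha\le1/2$ the following are equivalent.

(a) There is $C$ such that, for all $|\theta|=1$ and all unit eigenvectors $u,v$ of $S(\theta)$ with eigenvalues $\lambda,\mu$,
$$|\langle N(\theta)u,v\rangle|\le C|\lambda-\mu|^\alpha .$$

(b) $p\ge1/(1-\alpha)$.

(c) $\|J_\varepsilon(\tau)\|_{3-2\alpha}\le C(1+|\tau|)^{1-\alpha}\varepsilon$ for all $\tau$ and $\varepsilon$.

(d) $\|J_\varepsilon(\tau)\|_{3-2\alpha}=O(\varepsilon)$ for one $\tau\ne0$.

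Moreover, $N_0\equiv0$ if and only if $p>1$. If $d=n=2$, then $N_0\equiv0$ if and only if (2) holds.

In particular, (2) holds if and only if $|\langle Nu,v\rangle|^2\le C|\lambda-\mu|$. The condition $N_0\equiv0$ alone always improves both exponents in (1). For $d=n=2$, which includes plane elasticity, (NC) can be dropped.

**Theorem 3.** The following operators exist, all of the form $D^*gD$ with $f=I$ and Hermitian, possibly complex, $g$.

(a) For $d=2$ and each rational $p\in(1,2)$, an operator with this value of $p$ whose coefficients are trigonometric polynomials. It satisfies $N_0\equiv0$, but (2) fails. For example, $s_*=5/2$ occurs with $n=3$.

(b) For $d=n=2$, an operator that violates (NC) and satisfies (2).

(c) For $d=3$, an operator with any prescribed rational $p\ge1$, and one with nonconstant coefficients and $p=\infty$.

Hence the set of all critical exponents $s_*$ is exactly $\mathbb Q\cap[1,3]$.

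The main step is Proposition 5. It shows that closeness of eigenvalues alone controls the propagator, uniformly through crossings.

For Hermitian $n\times n$ matrices we write $\operatorname{sd}(X,Y)=\max_j|\lambda_j(X)-\lambda_j(Y)|$, with the eigenvalues in increasing order. Recall that $\operatorname{sd}(X,Y)\le\|X-Y\|$. Also, no other matching of the eigenvalues gives a smaller maximum.

## 2. Reduction to matrices

Give $\Omega$ its normalized measure. The map $\iota c=f^{-1}f_0c$ is an isometry of $\mathbb C^n$ onto $\ker A(0)$. The forms of $A(k)$ have a fixed domain and are polynomial in $k$. So the Riesz projection $F(k)$ onto the lowest $n$ eigenvalues and the operator $A(k)F(k)$ are holomorphic near $0\in\mathbb C^d$ [K, Ch. VII].

We use the threshold expansion of [BS1, Theorem 4.1]; see also [D1, Theorem 1.3 and §§3, 7]. In our notation it gives
$$\iota^*A(k)F(k)\iota=S(k)+N(k)+O(|k|^4).$$

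Since $(I-F(k))\iota=O(|k|)$, we have $G(k):=\iota^*F(k)\iota=I+O(|k|^2)$. For small real $k$, the map $\iota_k=F(k)\iota G(k)^{-1/2}=\iota+O(|k|)$ is an isometry onto $\operatorname{Ran}F(k)$. It satisfies $A(k)\iota_k=\iota_kH(k)$, where
$$H(k)=G^{-1/2}\iota^*A(k)F(k)\iota\, G^{-1/2}=S(k)+N(k)+O(|k|^4). \tag{4}$$
The matrix $H$ is holomorphic near $0$. For real $k$ it is Hermitian, with eigenvalues $E_1(k),\dots,E_n(k)$.

**Existence of $p$.** Ordered eigenvalues are semialgebraic functions of the matrix entries. So for small $r$ the function $\mathcal E(r)=\max_{|k|\le r}\operatorname{sd}(H(k),S(k))$ is definable in the real field with restricted analytic functions. Such a function either vanishes near $0^+$ or is asymptotic to a nonzero multiple of a rational power of $r$ [vdD]. By (4) the power is at least 3. This proves the first assertion of Theorem 1.

**The propagator.** Put
$$T=\tau\varepsilon^{-2},\qquad R=\varepsilon^2(|D+k|^2+\varepsilon^2)^{-1},\qquad J(k,T)=fe^{-iTA(k)}f^{-1}-f_0e^{-iTA^0(k)}f_0^{-1}.$$
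The operators $J(k,T)$ are uniformly bounded. Scaling and the Gelfand transform give [D1, §§9–10]
$$\|J_\varepsilon(\tau)\|_s=\operatorname*{ess\,sup}_k\|J(k,T)R^{s/2}\|, \tag{5}$$
where $k$ runs over the Brillouin zone.

For a constant vector $c$ we have $J(k,T)f_0c=f\big(e^{-iTA(k)}\iota-\iota e^{-iTS(k)}\big)c$. Now use $e^{-iTA(k)}\iota_k=\iota_ke^{-iTH(k)}$ and $\iota_k=\iota+O(|k|)$. For small $k$, uniformly in $T$, we get
$$J(k,T)f_0c=f_0\big(e^{-iTH(k)}-e^{-iTS(k)}\big)c+O(|k||c|). \tag{6}$$

## 3. Eigenvalues control the propagator

We need a Markov inequality that is uniform in a parameter. Its proof is the Bautin ideal argument; compare [Y].

**Lemma 4.** Let $Y$ be a compact subset of a finite-dimensional complex space, and let $\Phi(t,y)$ be holomorphic near $\{0\}\times Y$. There are $C,r_0>0$ such that for $y\in Y$ and $0<r\le r_0$,
$$\max_{t\in[-r,r]}|\partial_t\Phi(t,y)|\le \frac Cr\max_{t\in[-r,r]}|\Phi(t,y)| .$$

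*Proof.* By compactness it suffices to work near one point $y_0$. Write $\Phi=\sum a_j(y)t^j$. The local ring of holomorphic germs at $(0,y_0)$ is Noetherian, so the ideal $\mathcal I$ generated by all the $a_j$ is generated by some $a_0,\dots,a_\ell$. Since $\Phi\in\mathcal I+(t^j)$ for every $j$, Krull's intersection theorem gives $\Phi\in\mathcal I$.

Thus $\Phi=\sum_{j\le\ell}a_j(y)\psi_j(t,y)$ with holomorphic $\psi_j$. Near $(0,y_0)$ it follows that
$$|\partial_t^{\ell+1}\Phi|\le C\max_{j\le\ell}|a_j(y)|.$$

Let $P=\sum_{j\le\ell}a_j(y)t^j$ and $m_r=\max_{j\le \ell}|a_j(y)|r^j$. For small $r$, Taylor's formula gives
$$|\Phi-P|+r|\partial_t(\Phi-P)|\le Crm_r\quad\text{on }[-r,r].$$
By equivalence of norms on polynomials of degree at most $\ell$, we have $\max|P|\ge cm_r$ and $r\max|\partial_tP|\le Cm_r$ on $[-r,r]$. The lemma follows once $r$ is small enough. ∎

Put
$$h_\theta(t)=t^{-2}H(t\theta)=S(\theta)+tN(\theta)+O(t^2).$$
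This is holomorphic in $(t,\theta)$ near $\{0\}\times\mathbb S^{d-1}$. From now on $t$ is real.

**Proposition 5.** There are $C_1\ge1$ and $r_0>0$ with the following property. Let $|\theta|=1$, $0<r\le r_0$ and $0<\delta\le1$, and suppose that
$$\operatorname{sd}(h_\theta(t),S(\theta))\le\delta\quad\text{for }|t|\le r .$$
Let $U\subset\mathbb C$ be the union of the closed axis-parallel squares of side $4\delta$ centred at the points $\gamma_j(\theta)$. Then for every $\varphi$ holomorphic near $U$,
$$\|\varphi(h_\theta(t))-\varphi(S(\theta))\|\le C_1\frac{|t|}r\max_U|\varphi|,\qquad |t|\le r .$$

*Proof.* Let $\zeta\in\partial U$, so that $|\zeta-\gamma_j(\theta)|\ge2\delta$ for all $j$. For $|t|\le r$ the hypothesis gives
$$\|(\zeta-h_\theta(t))^{-1}\|\le\frac1\delta,\qquad \frac12\le\frac{|\zeta-\lambda_j(h_\theta(t))|}{|\zeta-\gamma_j(\theta)|}\le2 .$$

Let $a(t)$ be the determinant and $Z(t)$ the adjugate of $\zeta-h_\theta(t)$. Then
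$$2^{-n}|a(0)|\le|a(t)|\le2^n|a(0)|,\qquad \|Z(t)\|\le2^n|a(0)|/\delta .$$
Apply Lemma 4 to $a$ and to the entries of $Z$. The parameter $(\theta,\zeta)$ lies in a fixed compact set, so
$$|a'(t)|\le C|a(0)|/r,\qquad \|Z'(t)\|\le C|a(0)|/(r\delta).$$

Hence the resolvent $Z/a$ has $t$-derivative of norm at most $C/(r\delta)$. The contour $\partial U$ encloses the spectrum of $h_\theta(t)$ and has length at most $16n\delta$. Cauchy's formula completes the proof. ∎

**Proposition 6.** Let $\mathcal D=e^{-i\sigma h_\theta(t)}-e^{-i\sigma S(\theta)}$ with $\sigma\in\mathbb R$. After decreasing $r_0$, the following hold uniformly in $\theta$.

(a) $\|\mathcal D\|\le C|t||\sigma|^\beta$ for $|t|\le r_0$.

(b) If $p<\infty$, there are $c,c_0>0$ such that
$$\|\mathcal D\|\ge c|\sigma|\operatorname{sd}(h_\theta(t),S(\theta))$$
whenever $|t|\le c_0$ and $|\sigma||t|^p\le c_0$.

*Proof.* If $p=\infty$, apply Proposition 5 with $r=r_0$, $\delta=(1+|\sigma|)^{-1}$ and $\varphi(\zeta)=e^{-i\sigma\zeta}$. This gives (a).

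Now let $p<\infty$. Then $\operatorname{sd}(h_\theta(t),S(\theta))\le L|t|^p$ for some $L$, and we may assume $Lr_0^p\le1$.

(a) If $|\sigma|\le r_0^{-p}$, Duhamel's formula gives $\|\mathcal D\|\le C|t||\sigma|\le C'|t||\sigma|^\beta$.

Otherwise take $r=|\sigma|^{-\beta}$ and $\delta=L/|\sigma|$. Then $|e^{-i\sigma\zeta}|\le e^{2L}$ on $U$, and Proposition 5 gives the claim for $|t|\le r$. For $|t|>r$ use $\|\mathcal D\|\le2$.

(b) We may assume $t\ne0$. Take $r=2C_1|t|$ and $\delta=Lr^p$. Choose $c_0$ so small that $r\le r_0$ and $4n\delta|\sigma|\le\pi$.

Fix a component of $U$. It is a rectangle of width at most $4n\delta$. Let $\mathcal J$ be the set of $j$ for which it contains $\gamma_j=\gamma_j(\theta)$. These are also the $j$ for which it contains $\lambda_j=\lambda_j(h_\theta(t))$. Apply Proposition 5 with $\varphi=1$ near this component and $\varphi=0$ near the others. It shows that the two corresponding spectral projections differ by at most $1/2$.

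Let $(u_j)$ and $(v_j)$ be orthonormal eigenbases of $S(\theta)$ and $h_\theta(t)$. All singular values of the matrix $(\langle v_l,u_j\rangle)_{j,l\in\mathcal J}$ are then at least $1/2$. Its determinant therefore has modulus at least $2^{-n}$, while its entries have modulus at most 1. So there is a permutation $j\mapsto j'$ of $\mathcal J$ with
$$|\langle v_{j'},u_j\rangle|\ge2^{-n}/n!\quad\text{for all }j\in\mathcal J .$$

Now
$$\langle\mathcal Dv_{j'},u_j\rangle=(e^{-i\sigma\lambda_{j'}}-e^{-i\sigma\gamma_j})\langle v_{j'},u_j\rangle,\qquad |\sigma||\lambda_{j'}-\gamma_j|\le\pi .$$
Hence $|\sigma||\lambda_{j'}-\gamma_j|\le C\|\mathcal D\|$. Doing this for each component gives a matching of all the eigenvalues, and (b) follows. ∎

## 4. Proof of Theorem 1

We apply Proposition 6 with $k=t\theta$ and $\sigma=T|k|^2$.

(i) Since $s_*\ge1$ and $0\le R\le1$, the operator $R^{s_*/2}$ is $O(\varepsilon)$ on functions of mean zero. It is also $O(\varepsilon)$ on constants if $|k|>r_0$.

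On constants with $|k|\le r_0$, formula (6) and Proposition 6(a) bound the norm in (5) by
$$\frac{C\varepsilon^{s_*}}{(|k|^2+\varepsilon^2)^{s_*/2}}\Big(|k|+|\tau|^\beta\varepsilon^{-2\beta}|k|^{1+2\beta}\Big)\le C\varepsilon(1+|\tau|^\beta).$$

(ii) Define $r$ by $|T|r^{p+2}=c_0$. It is small when $|T|\ge T_0$ and $T_0$ is large. By continuity, on a subset of $\{|k|\le r\}$ of positive measure we have
$$\operatorname{sd}(H(k),S(k))\ge\mathcal E(r)/2\ge cr^{p+2}.$$
On this subset Proposition 6(b) gives $\|e^{-iTH(k)}-e^{-iTS(k)}\|\ge c'>0$, with $c'$ independent of $T$.

For large $T_0$ this dominates the remainder in (6). Therefore (5) yields
$$\|J_\varepsilon(\tau)\|_s\ge c\,\varepsilon^s(r^2+\varepsilon^2)^{-s/2}\ge c_s\min\{1,\varepsilon/r\}^s .$$
The ratio $\varepsilon/r$ is a constant multiple of $(\varepsilon|\tau|^\beta)^{1/s_*}$, which proves the lower bound. The upper bound in (3) follows by interpolating (i) with $\|J_\varepsilon(\tau)\|_0\le C$.

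(iii) The upper bound again follows by interpolation. For the lower bound choose $T$ with $J_1(T)\neq0$. By (5), for $\varepsilon\le1$ we have $\|J_\varepsilon(\varepsilon^2T)\|_s\ge\varepsilon^s\|J_1(T)\|_s$. ∎

## 5. Proof of Theorem 2

**Lemma 7.** Let $S=\operatorname{diag}(\gamma_j)$ and $N$ be Hermitian $n\times n$ matrices with $|N_{jl}|\le C_0|\gamma_j-\gamma_l|^\alpha$, where $0\le\alpha\le1/2$ and $0^0=1$. Then for real $x$,
$$\operatorname{sd}(S+xN,S)\le2n(4nC_0|x|)^{1/(1-\alpha)} .$$

*Proof.* Put $\delta=(4nC_0|x|)^{1/(1-\alpha)}$, which we may assume positive. Let $\zeta$ be real with $d_j:=|\gamma_j-\zeta|\ge\delta$ for all $j$. Since $\alpha\le1/2$,
$$\frac{|xN_{jl}|}{\sqrt{d_jd_l}}\le C_0|x|\frac{d_j^\alpha+d_l^\alpha}{\sqrt{d_jd_l}}\le2C_0|x|\delta^{\alpha-1}=\frac1{2n}.$$
So for $|x'|\le|x|$ the matrix $|S-\zeta|^{-1/2}(S+x'N-\zeta)|S-\zeta|^{-1/2}$ is within $1/2$ of a unitary matrix, and is invertible.

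Thus, as $x'$ moves from $0$ to $x$, each ordered eigenvalue stays in one component of the $\delta$-neighbourhood of $\operatorname{spec}S$. These components have length at most $2n\delta$. ∎

**(a)⇒(b).** Lemma 7 gives $\operatorname{sd}(h_\theta(t),S(\theta))\le C|t|^{1/(1-\alpha)}+Ct^2$, and $1/(1-\alpha)\le2$.

**(b)⇒(a).** Divide the estimate of Proposition 6(a) by $|t|$ and let $t\to0$. By Duhamel's formula,
$$|\langle N(\theta)u,v\rangle|\,\Big|\int_0^\sigma e^{i(\lambda-\mu)x}dx\Big|\le C\sigma^\beta,\qquad\sigma>0 .$$
If $\lambda\ne\mu$, take $\sigma=|\lambda-\mu|^{-1}$. The integral then has modulus at least $\sigma/2$, so $|\langle Nu,v\rangle|\le C|\lambda-\mu|^{1-\beta}$. This suffices because $1-\beta\ge\alpha$ and the eigenvalues are bounded. If $\lambda=\mu$, let $\sigma\to\infty$ to get $\langle Nu,v\rangle=0$.

**(b)⇒(c)⇒(d)⇒(b).** Condition (b) says that $s_*\le3-2\alpha$. The first implication is Theorem 1(i), and the second is trivial. The third follows from Theorem 1(ii) if $p<\infty$, and is trivial if $p=\infty$.

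**The condition $N_0\equiv0$.** If $p>1$, then (a) holds for some $\alpha>0$, so $N_0\equiv0$.

Conversely, let $N_0\equiv0$. The tuples $(\theta,u,v,\lambda,\mu)$ in (a) form a compact semialgebraic set. On it, $|\langle N(\theta)u,v\rangle|$ and $|\lambda-\mu|$ are continuous semialgebraic functions, and the first vanishes wherever the second does. Łojasiewicz's inequality [BCR, Corollary 2.6.7] says that a power of the first is then bounded by a multiple of the second. This is (a) for some $\alpha>0$.

**The case $d=n=2$.** We already know that (2) implies $N_0\equiv0$. Suppose $N_0\equiv0$. If $S(\theta)$ is scalar for all $\theta$, then $N\equiv0$ and (a) is trivial.

Otherwise the traceless part of $S$ has a real component that is a nonzero binary quadratic form. Such a form has finitely many zeros on the circle, each of order at most two. Hence near any crossing direction $\theta_0$,
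$$\gamma_2(\theta)-\gamma_1(\theta)\ge c|\theta-\theta_0|^2 .$$
At such a point $N(\theta_0)=N_0(\theta_0)=0$, so $\|N(\theta)\|\le C|\theta-\theta_0|$. Thus $\|N\|^2\le C(\gamma_2-\gamma_1)$ on the whole circle. Together with $N_0\equiv0$, this gives (a) with $\alpha=1/2$. ∎

## 6. Proof of Theorem 3

### 6.1. A matrix model

Fix integers $0\le l<q$ and $\nu\ge1$. Let $d\ge2$ and $n=q+1$, and write $u=(u_0,\dots,u_q)$. Define a matrix $B(k)$, linear in $k$, and a Hermitian matrix $K$ of norm one by
$$B(k)u=(k_1u_1-k_2u_0,\ \dots,\ k_1u_{q-1}-k_2u_{q-2},\ -k_2u_{q-1}),$$
$$(Ku)_l=u_q,\qquad (Ku)_q=u_l,\qquad (Ku)_j=0\ \text{ otherwise}.$$

**Lemma 8.** With $p=2q\nu/(2q-l)$, as $r\to0$,
$$\max_{|k|\le r}\operatorname{sd}\big(B(k)^*B(k)+\tfrac12k_1^{2+\nu}K,\ B(k)^*B(k)\big)\asymp r^{p+2}.$$

*Proof. Upper bound.* Let $k=t\theta$ with $|\theta|=1$. We may assume $\theta_1\ne0$. Choose an orthonormal eigenbasis of $B(\theta)^*B(\theta)$ consisting of the last coordinate vector, with eigenvalue 0, and of vectors $u$ with $u_q=0$. The only nonzero entries of $K$ in this basis connect the last coordinate vector to such a $u$. They have modulus $|u_l|$, and the corresponding eigenvalue gap is $|B(\theta)u|^2$.

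Put $\rho=\theta_2/\theta_1$ and $y=(|B(\theta)u|/|\theta_1|)^{1/q}$. Then $|u_{j+1}-\rho u_j|\le y^q$ for $0\le j<q$. We claim that $|u_l|\le qy^l$. This is trivial if $y\ge1$, so let $y<1$.

- If $|\rho|\le y$, iteration from $u_0$ gives $|u_l|\le y^l+ly^q\le qy^l$.
- If $|\rho|>y$, iteration from $u_q=0$ gives $|u_l|\le y^q\sum_{j=1}^{q-l}|\rho|^{-j}\le qy^l$.

Therefore $|\theta_1|^{2+\nu}|u_l|\le q|B(\theta)u|^{l/q}$. Lemma 7 with $\alpha=l/(2q)$ and $x=t^\nu$ gives the upper bound.

*Lower bound.* For small $t>0$ define $\rho>0$ by $t^\nu=2\rho^{2q-l}$. Take $k=(t,\rho t,0,\dots)$ and $w=(1,\rho,\dots,\rho^{q-1},-1)$. The quadratic form of the first matrix at $w$ equals
$$t^2\rho^{2q}-t^{2+\nu}\rho^l=-t^2\rho^{2q}=-c\,t^{p+2}.$$
Since $|w|^2\le n$ and $B^*B\ge0$, the lowest eigenvalues differ by at least $ct^{p+2}/n$. ∎

With $\nu=1$ we obtain every rational $p\in[1,2)$. With $\nu=\lfloor p\rfloor$ we obtain every rational $p\ge1$.

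### 6.2. Explicit operators in the plane

Let $B(k)=k_1B_1+k_2B_2$ be any linear matrix function, and let $K$ be any Hermitian matrix with $\|K\|\le1$. Take $b(D)u=(D_1u,D_2u)$ and the lattice $(2\pi\mathbb Z)^2$. For $z=(z_1,z_2)\in\mathbb C^n\oplus\mathbb C^n$ define
$$\langle G_0z,z\rangle=|z|^2+|B_1z_1+B_2z_2|^2,\qquad Lz=(z_1,\ z_2-i\sin x_2\,z_1),$$
$$g=L^*\big(G_0+\tfrac12\cos x_2\operatorname{diag}(K,0)\big)L .$$
This is a positive definite trigonometric polynomial.

Put $\Lambda z=\cos x_2\,z_1$. Then $L(b(D)\Lambda+I)=I$, so
$$g(b(D)\Lambda+I)z=G_0z+\big(\tfrac12\cos x_2\,Kz_1+i\sin x_2\,(G_0z)_2,\ 0\big).$$
The right side is divergence free. Hence $\Lambda$ solves the cell problem and $g^0=G_0$.

For $z=b(k)c$ we have $b(k)\Lambda z=k_1\cos x_2\,z$. Averaging $2\operatorname{Re}\langle\tilde gz,b(k)\Lambda z\rangle$ gives $\langle N(k)c,c\rangle=\frac12k_1^3\langle Kc,c\rangle$. Thus
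$$S(k)=|k|^2I+B(k)^*B(k),\qquad N(k)=\tfrac12k_1^3K .$$

For (a), take $B$ and $K$ from §6.1 with $l\ge1$. The remainder in (4) is $O(|k|^4)$, so Lemma 8 gives $p=2q/(2q-l)\in(1,2)$. By Theorem 2, $N_0\equiv0$ and (2) fails. The choice $q=2$, $l=1$ gives $n=3$ and $s_*=5/2$.

For (b), take $n=2$, $B(k)=(k_1\ \ 0)$ and $K=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. Then $N_0\equiv0$, so (2) holds by Theorem 2. The eigenvalues meet at $\theta_1=0$, while the off-diagonal block $\theta_1^3/2$ is not identically zero. So (NC) fails.

### 6.3. Prescribing the dispersion relation in dimension three

Fix $n\ge1$ and $M\ge2$. Let $\mathcal P$ be the real vector space of Hermitian $n\times n$ matrix polynomials in $\xi\in\mathbb R^3$ whose terms have degrees $2,\dots,M$. Fix a norm on $\mathcal P$.

**Proposition 9.** There is $\kappa>0$ with the following property. For every $X_0\in\mathcal P$ with $\|X_0\|\le\kappa$, there are $\eta>0$ and a $\mathbb Z^3$-periodic operator $D^*gD$ such that, for small $\xi$, the numbers $\eta^{-2}E_j(\eta\xi)$, $j\le n$, are the eigenvalues of a Hermitian matrix
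$$|\xi|^2I+X_0(\xi)+O(|\xi|^{M+1}).$$

The use of stiff fibres is suggested by work on nonlocal effects in high-contrast media [CS, BV]. Here the contrast is eventually fixed, so $g^{\pm1}\in L_\infty$.

*Proof.* **Step 1: directions.** There are finitely many unit vectors $\omega_j$, each parallel to an integer vector, and weights $c_j>0$ with the following property. For every polynomial $P$ of degree at most $2M$, the sum $\sum c_jP(\omega_j)$ equals the mean of $P$ over $\mathbb S^2$.

Indeed, otherwise the mean lies outside the convex cone generated by the evaluations at such directions. Separation then gives a nonzero polynomial function on $\mathbb S^2$ that is nonnegative on a dense set and has nonpositive mean. This is impossible.

Applying the formula to squares shows that no nonzero homogeneous polynomial of degree $\ell\le M$ vanishes at all the $\omega_j$. By duality, the powers $(\xi\cdot\omega_j)^\ell$ span the homogeneous polynomials of degree $\ell$.

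**Step 2: tubes and weights.** In $\mathbb T^3=\mathbb R^3/\mathbb Z^3$ choose disjoint closed geodesics with directions $\omega_j$; generic translates are disjoint. Surround them by round tubes $C_j$ of volumes $ac_j$, with $a<1$ so small that the closures are disjoint.

On each tube let $\varrho$ be the square of the distance to the axis divided by the square of the radius. It is uniformly distributed on $[0,1)$. On $C_j$ put
$$\omega=\omega_j,\qquad y=(1-2\varrho)_+,\qquad W=y^2,\qquad v=\begin{cases}5-4y,&\varrho<1/2,\\ 6/a-3,&\varrho\ge1/2.\end{cases}$$
Extend $\omega$ and $W$ by zero. Then $W\in C^1$, $\omega\cdot\nabla W=0$, and $v\ge1$ on the tubes. Direct integration gives, for $\ell\ge1$,
$$\int_{C_j}v=3c_j,\qquad \int_{C_j}W^\ell=\frac{ac_j}{2(2\ell+1)},\qquad \int_{C_j}vW^\ell=\frac{\ell+3}{\ell+1}\int_{C_j}W^\ell . \tag{7}$$

Let $\Psi=(\xi\cdot\omega)W$. For a bounded Hermitian matrix function $V$ on the tubes, set
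$$\mu(\xi)=\int_{\mathbb T^3}e^{2\Psi},\qquad \Sigma_V(\xi)=\int_{\mathbb T^3}(\xi\cdot\omega)^2Ve^{2\Psi}.$$
For $\ell\le M$, the sum $\sum c_j(\xi\cdot\omega_j)^\ell$ equals $|\xi|^\ell/(\ell+1)$ if $\ell$ is even and $0$ if $\ell$ is odd. Expanding the exponentials and using (7), we obtain
$$\Sigma_{vI}(\xi)=|\xi|^2\mu(\xi)I+O(|\xi|^{M+1}).$$

The functions $1,W,\dots,W^{M-2}$ are linearly independent on each tube. By adding to $V$ their combinations with Hermitian coefficients, we can change the moments $\int_{C_j}VW^\ell$, $0\le\ell\le M-2$, arbitrarily. By the spanning property in Step 1, there is therefore an affine map $X\mapsto V_X$ on $\mathcal P$ with $V_0=vI$ and
$$\Sigma_{V_X}(\xi)/\mu(\xi)=|\xi|^2I+X(\xi)+O(|\xi|^{M+1}). \tag{8}$$
Each $V_X$ is constant along the tubes. Choose $\kappa$ so that $V_X\ge\frac12I$ for $\|X\|\le2\kappa$. Write $V=V_X$ and $\Sigma=\Sigma_V$. All estimates below are uniform in these $X$ and in $0<\eta\le1$.

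**Step 3: the operator.** Put $\widetilde D=D+i\eta^{-1}(\nabla W)\,\omega\cdot D$, and define $g$ by
$$\langle gDu,Du\rangle=\eta|\widetilde Du|^2+|V^{1/2}\omega\cdot Du|^2 .$$
The map $z\mapsto z+i\eta^{-1}(\nabla W)\,\omega\cdot z$ is unipotent, because $\omega\cdot\nabla W=0$. So for each $\eta$ the matrix $g$ is bounded and uniformly positive.

In the form of $A(\eta\xi)$ replace $u$ by $e^\Psi u$. Since $\nabla\Psi=(\xi\cdot\omega)\nabla W$, the two terms containing $(\xi\cdot\omega)\nabla W$ cancel. Hence the numbers $\eta^{-2}E_j(\eta\xi)$ are the eigenvalues of the form $\mathfrak a_\xi$ relative to $\mathfrak m_\xi$ on $H^1(\mathbb T^3;\mathbb C^n)$, where
$$\mathfrak a_\xi[u]=\int e^{2\Psi}\Big(|\eta^{-1/2}\widetilde Du+\eta^{1/2}\xi\otimes u|^2+|V^{1/2}(\eta^{-1}\omega\cdot D+\omega\cdot\xi)u|^2\Big),$$
$$\mathfrak m_\xi[u]=\int e^{2\Psi}|u|^2 .$$
Expand the squares and extend both sesquilinear forms holomorphically to complex $\xi$.

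**Step 4: a Poincaré inequality.** Put $[w]^2=\eta^{-1}\|\widetilde Dw\|^2+\eta^{-2}\|\omega\cdot Dw\|^2$. We claim that
$$\|w\|_{L_2}\le C\eta^{1/2}[w]\qquad\text{if }\int w=0. \tag{9}$$

Let $O$ be the complement of the inner tubes $\{\varrho\le1/2\}$. It is a connected smooth domain on which $\widetilde D=D$. So in $L_2(O)$ the function $w$ is within $C\eta^{1/2}[w]$ of a constant.

On $C_j$, let $w_j$ be the average of $w$ along the closed lines parallel to the axis. Then $\|w-w_j\|_{L_2(C_j)}\le C\eta[w]$. Also $Dw_j$ equals the average of $\widetilde Dw$, because $\nabla W$ is constant along these lines and $\omega\cdot Dw$ averages to zero. So $w$ is within $C\eta^{1/2}[w]$ of a constant in $L_2(C_j)$ as well.

Each $C_j$ overlaps $O$, so these constants agree up to $C\eta^{1/2}[w]$. This proves (9).

**Step 5: the lowest bands.** Write $u=c+w$ with $c$ constant and $\int w=0$, and use the Hilbert norm $(|c|^2+[w]^2)^{1/2}$. Let $\mathsf A$ and $\mathsf M$ be the operators representing $\mathfrak a_\xi$ and $\mathfrak m_\xi$ in this norm.

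Restrict $\xi$ to a complex ball around $0$, independent of $\eta$ and $X$, on which $|e^{2\Psi}-1|\le1/4$ and $\|\Sigma/\mu\|\le1/5$. There, in operator norm,
$$\mathsf A=\begin{pmatrix}\Sigma&0\\0&\mathsf B\end{pmatrix}+O(\eta^{1/2}),\qquad \mathsf M=\begin{pmatrix}\mu I&0\\0&0\end{pmatrix}+O(\eta^{1/2}). \tag{10}$$
Here $\mathsf B$ represents the form $\int e^{2\Psi}(\eta^{-1}|\widetilde Dw|^2+\eta^{-2}|V^{1/2}\omega\cdot Dw|^2)$, so $\|\mathsf B\|\le C$ and $\operatorname{Re}\mathsf B\ge1/4$.

To check (10), note that the mixed terms pairing $c$ with $\eta^{-1}\omega\cdot Dw$ vanish, since their coefficients are constant along the tubes. Every other omitted term contains either an explicit factor $\eta^{1/2}$ or an undifferentiated $w$, to which (9) applies.

For small $\eta$ it follows that
$$\mathsf T:=(\mathsf A+\mathsf M)^{-1}\mathsf M=\operatorname{diag}\big((I+\Sigma/\mu)^{-1},0\big)+O(\eta^{1/2}).$$
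The Riesz projection $\Pi$ of $\mathsf T$ for the circle $|z-1|=1/2$ is therefore $\operatorname{diag}(I,0)+O(\eta^{1/2})$. It has rank $n$, is holomorphic in $\xi$, and is jointly continuous in $(\xi,X)$.

For real $\xi$ the eigenvalues of $\mathsf T$ are $(1+\eta^{-2}E_j(\eta\xi))^{-1}$. So $\Pi$ projects onto the span of the lowest $n$ eigenvectors, orthogonally with respect to both forms.

Let $\mathsf A_1$ and $\mathsf M_1$ be the upper left $n\times n$ blocks of $\mathsf A\Pi$ and $\mathsf M\Pi$. For real $\xi$ they are the matrices of the forms $c\mapsto\mathfrak a_\xi[\Pi c]$ and $c\mapsto\mathfrak m_\xi[\Pi c]$. Thus
$$H_{\eta,X}(\xi):=\mathsf M_1^{-1/2}\mathsf A_1\mathsf M_1^{-1/2}=\Sigma/\mu+O(\eta^{1/2})$$
is holomorphic on the ball. For real $\xi$ it is Hermitian, with eigenvalues $\eta^{-2}E_j(\eta\xi)$, $j\le n$. These are $O(|\xi|^2)$, so the Taylor polynomial of $H_{\eta,X}$ of degree $M$ belongs to $\mathcal P$.

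**Step 6: removing the error.** By (8) and Cauchy's estimates, this Taylor polynomial equals $|\xi|^2I+X+\mathcal R_\eta(X)$, where $\mathcal R_\eta$ is continuous and $\|\mathcal R_\eta(X)\|\le C\eta^{1/2}$. Fix a small $\eta$ with $C\eta^{1/2}\le\kappa$.

The map $X\mapsto X_0-\mathcal R_\eta(X)$ sends the ball $\|X\|\le2\kappa$ into itself. By Brouwer's theorem it has a fixed point, which gives the required operator. ∎

**Proof of Theorem 3(c).** Given a rational $p\ge1$, choose $q,l,\nu$ as in §6.1 and an integer $M\ge p+2$. Apply Proposition 9 with
$$X_0(\xi)=c\,\big(B(\xi)^*B(\xi)+\tfrac12\xi_1^{2+\nu}K\big)$$
and $c>0$ small. Since $\gamma_j(\xi)=\lim_{t\to0}t^{-2}E_j(t\xi)$, the $\gamma_j(\xi)$ are the eigenvalues of $|\xi|^2I+cB(\xi)^*B(\xi)$. The remainder $O(|\xi|^{M+1})$ is $o(|\xi|^{p+2})$, so Lemma 8 gives $\mathcal E(r)\asymp r^{p+2}$.

For $p=\infty$ take the scalar form
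$$\|D_1u\|^2+\|(D_2+\cos x_2\,D_1)u\|^2+\|D_3u\|^2 .$$
The change of variables $x\mapsto(x_1-\sin x_2,x_2,x_3)$ preserves volume, commutes with the translations by $(2\pi\mathbb Z)^3$, and turns this form into $\|Du\|^2$. Hence $E_1(k)=|k|^2$ near $0$, and $p=\infty$. ∎
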